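# Stretch, shear, unstretch: an elementary proof of forced Leray–Hopf nonuniqueness up to the Lions exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Khor and Su on nonuniqueness of Leray–Hopf solutions to the forced three-dimensional Navier–Stokes equations with generalised diffusion, including the sharp case at the Lions exponent. The proof uses no unstable vortex and no spectral theory. We construct a smooth pulse of fluid motion whose linearised propagator is close to a large rank-one operator, and we repeat this pulse at every dyadic scale. The argument needs only two-sided power bounds on the diffusion symbol.

## 1. Introduction

Consider, on $\mathbb R^3$,
$$
\partial_tu+u\cdot\nabla u+\nabla p+m(|\nabla|)u=f,\qquad \nabla\cdot u=0,\qquad u(0)=0. \tag{1}
$$
All fields are real. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing, and a subscript $\sigma$ means divergence-free. The energy space $\mathcal V_m\subset L^2_\sigma$ has norm $\|(1+m(|\nabla|))^{1/2}u\|$. Its dual $\mathcal V_m'$ has norm $\|(1+m(|\nabla|))^{-1/2}f\|$.

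We assume that $m\ge0$ is measurable, bounded on $[0,1]$ and positive on $[1,\infty)$, and that for some $0<a\le b<3$,
$$
C^{-1}(R/r)^a\le \frac{m(R)}{m(r)}\le C(R/r)^b\qquad(1\le r\le R). \tag{H}
$$
Put
$$
\mathcal I_\nu=\int_1^\infty\big(r^{-5/2}m(r)\big)^\nu\,\frac{dr}{r},\qquad \nu=1,2.
$$

**Theorem 1.** *Assume (H) and $\mathcal I_2<\infty$. There are $t_*>0$, a divergence-free force $f\in L^2(0,t_*;\mathcal V_m')$, and two distinct solutions*
$$
u^\pm\in C([0,t_*];L^2_\sigma)\cap L^2(0,t_*;\mathcal V_m)
$$
*of (1). The fields $f$ and $u^\pm$ belong to $C^\infty((0,t_*];H^k)$ for every $k$. For all $0\le s\le t\le t_*$,*
$$
\tfrac12\|u^\pm(t)\|^2+\int_s^t\|m(|\nabla|)^{1/2}u^\pm\|^2=\tfrac12\|u^\pm(s)\|^2+\int_s^t\langle f,u^\pm\rangle. \tag{2}
$$
*In particular, $u^\pm$ are Leray–Hopf solutions. If also $\mathcal I_1<\infty$, the same force belongs to $L^1(0,t_*;L^2)$.*

This contains the main theorem of Khor and Su [12, Theorem 1.3]. They take $m(r)=r^{2\alpha}\ell(r)$ with $\frac12<\alpha\le\frac54$, where $\ell$ is positive and smooth on $[0,\infty)$ and $(r\partial_r)^k\log\ell\to0$ at infinity for all $k\ge1$. Then $rm'/m\to2\alpha$, so (H) holds with $a=\alpha$ and $b=11/4$. If $\alpha<\frac54$, both integrals $\mathcal I_\nu$ are finite. If $\alpha=\frac54$, then $\mathcal I_\nu<\infty$ is exactly their condition $\ell\in L^\nu((1,\infty);dr/r)$.

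### Previous results

Albritton, Brué and Colombo [1] proved forced nonuniqueness for $m=r^2$. Khor, Miao and Su [11] treated $m=r^{2\alpha}$ with $\frac12<\alpha<\frac54$. Khor and Su [12] reached $\alpha=\frac54$. They also showed, in a separate uniqueness theorem that we do not revisit, that their condition is sharp for decreasing $\ell$.

To my knowledge, the proof in [12] is the only existing proof of their nonuniqueness theorem. It has five stages:

1. Vishik's unstable planar vortex [13], whose construction was simplified in [4].
2. The transfer of this instability to a vortex ring [1].
3. Spectral perturbation and essential-spectrum bounds for the viscous operator in similarity variables [1, 11].
4. A nonautonomous perturbation of the resulting exponential dichotomy [12].
5. Golovkin's trick [8], revived by Dolce and Mescolini [6], which turns a solution of the linearised equation into two solutions of the nonlinear one.

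For $m=r^2$, nonuniqueness is now known even without a force, from singular initial data. See, for example, the computer-assisted proofs [3, 10] and the analytic proof [9]. These deeper results also rest on unstable eigenvalues, and they do not cover general $m$.

### What is new

We keep the last stage and replace the first four by a direct construction. It uses only the Fourier transform, energy estimates for a linear equation, the Sobolev and Rellich embeddings, and weak compactness. For $m=r^2$ it gives a complete proof of the Leray–Hopf nonuniqueness in [1]. Theorem 1 is also more general than the theorem in [12]: it allows $0<\alpha\le\frac12$, and it requires neither smoothness nor regular variation of $m$.

The new ingredient is Proposition 2. A background flow acts on a perturbation in three moves.

- **Stretch** space by $\lambda^2$ along the $x_3$-axis. The horizontal part of the perturbation grows by a factor $\lambda$.
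- **Shear** weakly in a thin tube around that axis. This creates a vertical component of relative size $\lambda^{-1}$.
- **Unstretch.** The old perturbation is restored exactly, and the new vertical component grows by a factor $\lambda^2$.

The output has size $\lambda^2$, and its shape is dictated by the shear. The propagator is therefore nearly a large rank-one operator, and products of such operators are easy to control.

Several of the underlying ideas are classical. The exact evolution of a perturbation of a linear flow goes back to Kelvin (see [5]), and the second move is the lift-up effect [7]. Alternating rapid motion with periods of pure diffusion is the device of Backus's dynamo [2]. The cascade in [9] also passes a perturbation between scales through a projected derivative of a Dirac mass and takes a limit of finite cascades. There the growth comes from centrifugal instability.

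## 2. The linearised equation

We use $\hat w(\xi)=\int e^{-ix\cdot\xi}w\,dx$ and identify a Fourier multiplier with its symbol. The Leray projector is $\mathbb P(\xi)=I-\xi\otimes\xi/|\xi|^2$. For a divergence-free field $V$, set
$$
K_Vw=\mathbb P(V\cdot\nabla w+w\cdot\nabla V).
$$
Let $V(t,x)$ be smooth with compact spatial support, and let $M(\xi)\ge0$ be radial and polynomially bounded. Solutions of $\partial_tw+K_Vw+Mw=g$ with values in $H^\infty_\sigma=\bigcap_kH^k_\sigma$ satisfy
$$
\|w(t)\|_{H^k}\le\exp\Big(C_k\int_0^t\|\nabla V\|_{C^k}\Big)\Big(\|w(0)\|_{H^k}+\int_0^t\|g\|_{H^k}\Big),\qquad k\ge0, \tag{3}
$$
with $C_k$ independent of $M$. To see this, apply $\partial^\gamma$ and pair with $\partial^\gamma w$. The term containing $M$ has a good sign, $\langle V\cdot\nabla\partial^\gamma w,\partial^\gamma w\rangle=0$, and in every other term $V$ is differentiated.

As usual, (3) and Fourier truncation give a unique solution of the homogeneous equation for data in $H^\infty_\sigma$. The solution operator, or *propagator*, extends boundedly to each $H^k_\sigma$. When $M=0$, time can be reversed. In particular, a time-independent $V$ gives a group $e^{-tK_V}$.

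Let $\Sigma=\operatorname{diag}(1,-1,1)$. Call $V$ *symmetric* if it is divergence-free, $V(-x)=-V(x)$ and $V(\Sigma x)=\Sigma V(x)$. By uniqueness, the propagator of a symmetric $V$ preserves the closed subspace
$$
X=\{w\in L^2_\sigma:\ w(-x)=w(x),\ \ w(\Sigma x)=\Sigma w(x)\}.
$$

## 3. A pulse whose propagator is nearly of rank one

Let $Q(\xi)$ be the orthogonal projection onto the line spanned by $(\xi_2,-\xi_1,0)$. Define divergence-free distributions $\phi,\psi\in H^{-4}$ by
$$
\hat\phi(\xi)=\xi_1^2\,\mathbb P(\xi)e_3,\qquad \hat\psi(\xi)=Q(\xi)e_1 .
$$
For $g,w\in H^4_\sigma$ we have
$$
\langle\phi,g\rangle=-\partial_1^2g_3(0),\qquad\langle\psi,w\rangle=(Qw)_1(0).
$$

**Proposition 2.** *For every $\varepsilon>0$ there are $\Lambda\ge1/\varepsilon$ and a symmetric $V\in C_c^\infty((0,1)\times\mathbb R^3)$ such that the propagator $A$ of $\partial_tw+K_Vw=0$, from time $0$ to time $1$, satisfies*
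$$
\|Aw-\Lambda\langle\psi,w\rangle\phi\|_{H^{-4}}\le\varepsilon\Lambda\|w\|_{H^4}\qquad(w\in X\cap H^4).
$$

*Proof.* We choose three parameters $\rho$, $\lambda$ and $L$, in this order.

**Step 1: the shape of the shear.** Let $\Psi\ge0$ be smooth, radial and supported in $\{|x|\le\rho\}$, with integral $1$. The field
$$
Z=(-\partial_3\Psi,\,0,\,\partial_1\Psi)
$$
is symmetric. Define
$$
Nw=-\mathbb P\big[(Qw\cdot\nabla Z_3)\,e_3\big].
$$
Let $w\in X\cap H^4$ and $q=Qw$. For $g\in H^4_\sigma$, two integrations by parts give
$$
\langle Nw,g\rangle=-\int\Psi\;\partial_1(q\cdot\nabla g_3)\,dx .
$$
The function $\partial_1(q\cdot\nabla g_3)$ has norm at most $C\|w\|_{H^4}\|g\|_{H^4}$ in $H^2\subset C^{0,1/2}$.

The multiplier $Q$ preserves $X$, and $q_3\equiv0$. The symmetries defining $X$ give $\nabla q(0)=0$ and $q_2(0)=0$. Hence
$$
-\partial_1(q\cdot\nabla g_3)(0)=-q_1(0)\,\partial_1^2g_3(0)=\langle\psi,w\rangle\langle\phi,g\rangle .
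$$
Since $Nw$ and $\phi$ are divergence-free, duality yields
$$
\|Nw-\langle\psi,w\rangle\phi\|_{H^{-4}}\le C\rho^{1/2}\|w\|_{H^4}. \tag{4}
$$
Fix $\rho$ so that $C\rho^{1/2}\le\varepsilon/3$. Constants may now depend on $\rho$.

**Step 2: stretch, shear, unstretch.** For $\lambda>1$ put
$$
E=\operatorname{diag}(1,1,\lambda^{-3}),\qquad G=\lambda E=\operatorname{diag}(\lambda,\lambda,\lambda^{-2}),\qquad Tw=\mathbb P[Gw(Gx)] .
$$
The maps $h\mapsto G^{\pm1}h(G^{\pm1}x)$ send gradients to gradients. Therefore $T$ is invertible on $L^2_\sigma$, and
$$
T^{-1}\mathbb P[h(Gx)]=\mathbb P[G^{-1}h]\quad\text{for all }h\in L^2,\qquad \|T^{-1}\|_{L^2_\sigma\to L^2_\sigma}\le\lambda^2. \tag{5}
$$
The shear is the symmetric field $Z^\lambda(x)=\lambda^{-3}G^{-1}Z(Gx)$. Write $K=K_{Z^\lambda}$. We claim that
$$
\big\|\lambda^{-2}\,T^{-1}e^{-K/\lambda}\,T-N\big\|_{H^4_\sigma\to L^2}\longrightarrow0\qquad(\lambda\to\infty). \tag{6}
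$$

Let $\|w\|_{H^4}\le1$. All estimates in this step are uniform in such $w$. Taking Fourier transforms shows that
$$
Tw=\lambda\,q_\lambda(Gx),\qquad\text{where}\quad \hat q_\lambda(\xi)=\mathbb P(E\xi)E\,\hat w(\xi).
$$
In particular $\|q_\lambda\|_{H^4}\le1$. The matrices $E\,\mathbb P(E\xi)E$ have norm at most $1$ and tend to $Q(\xi)$ off the $\xi_3$-axis. By Cauchy–Schwarz and dominated convergence,
$$
\|Eq_\lambda-Qw\|_{L^\infty}\le C\big\|\langle\xi\rangle^{-4}\big(E\,\mathbb P(E\xi)E-Q(\xi)\big)\big\|_{L^2_\xi}\longrightarrow0 .
$$
The chain rule gives
$$
Z^\lambda\cdot\nabla Tw+Tw\cdot\nabla Z^\lambda=\lambda^{-2}\big[Z\cdot\nabla q_\lambda+E^{-1}\big((Eq_\lambda)\cdot\nabla Z\big)\big](Gx).
$$
So, by (5),
$$
\lambda^{-3}\,T^{-1}KTw=\mathbb P\Big[\lambda^{-6}E^{-1}(Z\cdot\nabla q_\lambda)+\lambda^{-6}E^{-2}\big((Eq_\lambda)\cdot\nabla Z\big)\Big].
$$
Since $\lambda^{-6}E^{-1}\to0$ and $\lambda^{-6}E^{-2}\to e_3\otimes e_3$, we obtain
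$$
\|\lambda^{-3}\,T^{-1}KTw+Nw\|\longrightarrow0. \tag{7}
$$

It remains to expand the exponential. Put $|h|_j=\sum_{i\le j}\lambda^{-i}\|\nabla^ih\|$. We have $\|\nabla^iZ^\lambda\|_{L^\infty}\le C_i\lambda^{i-1}$ for $i\ge0$, so the Leibniz rule gives $|Kh|_j\le C_j|h|_{j+1}$. Hence
$$
\|K^2Tw\|\le C|Tw|_2\le C\lambda .
$$
By (3), $e^{-sK}$ is bounded on $L^2_\sigma$ uniformly in $\lambda$ and $s\in[0,1]$. Taylor's formula therefore gives
$$
\|e^{-K/\lambda}Tw-Tw+\lambda^{-1}KTw\|\le C\lambda^{-2}\|K^2Tw\|\le C\lambda^{-1}.
$$
Apply $\lambda^{-2}T^{-1}$, which has norm at most $1$, and use (7). This proves (6).

Fix $\lambda$ so that the norm in (6) is at most $\varepsilon/3$ and $\Lambda:=\lambda^2\ge1/\varepsilon$. Constants may now depend on $\lambda$.

**Step 3: stretching by a compactly supported flow.** Let $B=\operatorname{diag}(-1,-1,2)$ and $\theta=\log\lambda$, so that $G=e^{-\theta B}$. Take a radial $\chi\in C_c^\infty$ equal to $1$ on the unit ball. For $L\ge1$ set
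$$
Y_L=\operatorname{curl}\big(\chi(x/L)\,x_3\,(-x_2,x_1,0)\big),\qquad T_L=e^{-\theta K_{Y_L}} .
$$
The field $Y_L$ is symmetric and equals $Bx$ for $|x|\le L$. Uniformly in $L$, it satisfies $|Y_L(x)|\le C|x|$ and $\|\nabla Y_L\|_{C^k}\le C_k$. By (3), the operators $T_L^{\pm1}$ are uniformly bounded on each $H^k_\sigma$. We need two facts.

*(a) For each $h\in L^2_\sigma$, $T_L^{-1}h\to T^{-1}h$ in $L^2$ as $L\to\infty$.*

By density we may assume $\hat h\in C_c^\infty(\mathbb R^3\setminus\{0\})$. The field $y=e^{-tB}h(e^{-tB}x)$ solves $\partial_ty+Bx\cdot\nabla y+By=0$, and the operator $Bx\cdot\nabla+B$ sends gradients to gradients. Thus the Schwartz field $z=\mathbb Py$ solves $\partial_tz+K_{Bx}z=0$. Consequently
$$
(\partial_t+K_{Y_L})z=K_{Y_L-Bx}\,z\longrightarrow0\quad\text{in }L^2,\text{ uniformly for }|t|\le\theta .
$$
Since $z(0)=h$ and $z(-\theta)=T^{-1}h$, (a) follows from (3), applied backward in time to $z-e^{-tK_{Y_L}}h$.

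*(b) If $g\in C_c^\infty$ is divergence-free and $L\ge L_0(g)$, then $\langle T_Lw,g\rangle=\langle Tw,g\rangle$ for all $w\in H^4_\sigma$.*

The divergence-free field $g_t=e^{tB}g(e^{-tB}x)$ solves $\partial_tg_t+Bx\cdot\nabla g_t-Bg_t=0$. For large $L$ and $|t|\le\theta$, it is supported where $Y_L=Bx$. An integration by parts then shows that $\langle e^{-tK_{Y_L}}w,\,g_{t-\theta}\rangle$ is constant on $[0,\theta]$. Its value at $t=\theta$ is $\langle T_Lw,g\rangle$. Its value at $t=0$ is $\langle w,Gg(G^{-1}x)\rangle=\langle Tw,g\rangle$. This proves (b).

Because $Z^\lambda$ has compact support, $K:H^4_\sigma\to L^2_\sigma$ is compact by Rellich's theorem. So is
$$
\Gamma=e^{-K/\lambda}-I=-\Big(\int_0^{1/\lambda}e^{-sK}\,ds\Big)K .
$$
Now
$$
T_L^{-1}e^{-K/\lambda}T_L-T^{-1}e^{-K/\lambda}T=T_L^{-1}\,\Gamma\,(T_L-T)+(T_L^{-1}-T^{-1})\,\Gamma\,T. \tag{8}
$$
Both terms on the right tend to zero in the operator norm $H^4_\sigma\to L^2$. For the first, let $w_L$ be any bounded family in $H^4_\sigma$. Then $(T_L-T)w_L$ is bounded in $H^4_\sigma$ and tends weakly to zero by (b), so its image under $\Gamma$ tends strongly to zero. For the second, the convergence in (a) is uniform on compact sets. Fix $L$ so that the norm of (8) is at most $\varepsilon\Lambda/3$.

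Finally, choose $\eta_j\in C_c^\infty\big((\frac{j-1}3,\frac j3)\big)$ with integral $1$, for $j=1,2,3$, and put
$$
V(t,x)=\eta_1(t)\,\theta\,Y_L(x)+\eta_2(t)\,\lambda^{-1}Z^\lambda(x)-\eta_3(t)\,\theta\,Y_L(x).
$$
Its propagator is exactly $A=T_L^{-1}e^{-K/\lambda}T_L$. The bounds fixed for (4), (6) and (8) give the proposition. $\square$

## 4. Repeating the pulse at every dyadic scale

We now construct a background flow $v$ and a nonzero solution $w$ of the equation linearised about $v$, both starting from rest.

### Rescaling

For $n\ge0$ put
$$
\mu_n=m(2^n),\qquad M_n(\xi)=\frac{m(2^n|\xi|)}{\mu_n},\qquad \ell_n=2^{-5n/2}\mu_n .
$$
By (H), $c\,2^{an}\le\mu_n\le C2^{bn}$, and $\sum_n\ell_n^\nu<\infty$ if and only if $\mathcal I_\nu<\infty$. Also, uniformly in $n$,
$$
M_n\le C\langle\xi\rangle^3,\qquad M_n\ge c|\xi|^a\ \ (|\xi|\ge1),\qquad \mu_n^{-1}+M_n\ge c|\xi|^b\ \ (|\xi|\le1). \tag{9}
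$$
For $|\xi|\ge2^{-n}$ these bounds follow directly from (H). For $|\xi|<2^{-n}$, use the boundedness of $m$ on $[0,1]$ and the bounds on $\mu_n$.

Let $J$ be the matrix exchanging the first and third coordinates, and define
$$
Uh(x)=2^{3/2}Jh(2Jx).
$$
The operator $U$ is unitary on $L^2$, preserves $X$ and commutes with $\mathbb P$. Moreover,
$$
m(|\nabla|)U^n=\mu_nU^nM_n,\qquad (U^ng)\cdot\nabla(U^nh)=2^{5n/2}\,U^n(g\cdot\nabla h). \tag{10}
$$
Set
$$
\phi_n=U^ne^{-M_n}\phi,\qquad\psi_n=U^ne^{-M_n}\psi .
$$
By (9) there is $C_0$ such that
$$
\sup_\xi\,\langle\xi\rangle^4e^{-M_n(\xi)}\le C_0,\qquad\|\phi_n\|\le C_0,\qquad\|\psi_n\|\le C_0 .
$$
We have $\phi_n\in X$, because $\hat\phi$ is real and even and $\hat\phi(\Sigma\xi)=\Sigma\hat\phi(\xi)$.

The exchange of coordinates ensures that each pulse detects the output of the preceding one. Indeed, $\widehat{U\phi}=2^{-7/2}\xi_3^2\,\mathbb P(\xi)e_1$, so for $n\ge1$,
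$$
\langle\psi_{n-1},\phi_n\rangle=\frac{2^{-7/2}}{(2\pi)^3}\int\frac{\xi_2^2\,\xi_3^2}{\xi_1^2+\xi_2^2}\,e^{-M_{n-1}(\xi)-M_n(\xi/2)}\,d\xi\ \ge\ c_0>0. \tag{11}
$$
The lower bound follows by restricting to $|\xi|\le1$ and using (9). Note that $c_0\le C_0^2$.

The constants $c_0$ and $C_0$ depend only on $m$. Put $\kappa=c_0/(4C_0)$ and fix $\varepsilon>0$ so small that
$$
\frac{2C_0^2\varepsilon}{\kappa}\le\frac{c_0}{2C_0},\qquad \frac{c_0}{2\varepsilon}\ge8. \tag{12}
$$
Take $V$, $A$ and $\Lambda$ from Proposition 2.

### One period: rest, pulse, rest

We run the pulse so quickly that diffusion has little effect on it. For $\delta>0$ let
$$
V_\delta(\tau,x)=\delta^{-1}V\big((\tau-1)/\delta,\,x\big),
$$
extended by zero, and consider
$$
\partial_\tau W+K_{V_\delta}W+M_nW=0,\qquad0\le\tau\le2+\delta. \tag{13}
$$
Its propagator is $e^{-M_n}A_ne^{-M_n}$, where $A_n$ is the propagator of $\partial_s+K_V+\delta M_n$ over $[0,1]$. Treating the diffusion term as a source, (3) and (9) give
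$$
\|(A_n-A)h\|\le C\delta\|h\|_{H^4},
$$
with $C$ independent of $n$ and $\delta$. Fix $\delta$ so that $C\delta\le\varepsilon\Lambda$. By Proposition 2, the bounded operators
$$
S_n=U^ne^{-M_n}A_ne^{-M_n}U^{-n}:X\to X
$$
satisfy
$$
\|S_nw-\Lambda\langle\psi_n,w\rangle\phi_n\|\le2C_0^2\varepsilon\Lambda\|w\|\qquad(w\in X). \tag{14}
$$

**Lemma 3.** *There are $w_n\in X$, $n\ge0$, such that $w_0\ne0$, $\|w_n\|\le\kappa^{-1}8^{-n}$, and $w_{n-1}=S_nw_n$ for $n\ge1$.*

*Proof.* Consider the cones
$$
\mathcal C_n=\{w\in X:\langle\psi_n,w\rangle\ge\kappa\|w\|\}.
$$
If $w\in\mathcal C_n$, then (14) and (12) give
$$
S_nw=\Lambda\langle\psi_n,w\rangle(\phi_n+h),\qquad\|h\|\le\frac{c_0}{2C_0}\le C_0 .
$$
Here $\|\phi_n+h\|\le2C_0$, and $\langle\psi_{n-1},\phi_n+h\rangle\ge c_0/2$ by (11). Since $\Lambda c_0/2\ge8$, we conclude that
$$
S_nw\in\mathcal C_{n-1},\qquad\langle\psi_{n-1},S_nw\rangle\ge8\langle\psi_n,w\rangle. \tag{15}
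$$

Fix $j\ge1$. By (11), $\phi_{j+1}$ is a nonzero element of $\mathcal C_j$. Let $w_j^j$ be a positive multiple of it, and define $w^j_{n-1}=S_nw_n^j$ for $n=j,\dots,1$. By (15) we can choose the multiple so that $\langle\psi_0,w_0^j\rangle=1$, and then
$$
\kappa\|w_n^j\|\le\langle\psi_n,w_n^j\rangle\le8^{-n}\qquad(0\le n\le j).
$$
Along a diagonal subsequence $j\to\infty$, each $w_n^j$ converges weakly to some $w_n\in X$. The norm bounds, the linear recursion and the identity $\langle\psi_0,w_0\rangle=1$ all pass to the limit. $\square$

### The fields $v$ and $w$

For $n\ge1$, let $W_n$ solve (13) with
$$
W_n(0)=\ell_n^{-1}U^{-n}w_n=\ell_n^{-1}\,Ue^{-M_{n+1}}A_{n+1}e^{-M_{n+1}}U^{-n-1}w_{n+1}.
$$
By (9), the operators $e^{-M_{n+1}}:L^2\to H^k$ are bounded uniformly in $n$. By (3), so are the operators $A_{n+1}$ on $L^2_\sigma$. Since $\ell_n\ge c\,8^{-n}$, Lemma 3 and (3) give
$$
\sup_{n\ge1}\ \sup_{0\le\tau\le2+\delta}\|W_n(\tau)\|_{H^k}<\infty\qquad\text{for every }k. \tag{16}
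$$

Put
$$
t_n=(2+\delta)\sum_{j>n}\mu_j^{-1},\qquad t_*=t_0 .
$$
The intervals $I_n=[t_n,t_{n-1}]$, $n\ge1$, cover $(0,t_*]$ and have length $(2+\delta)/\mu_n$. For $t\in I_n$ define
$$
v(t)=\ell_nU^nV_\delta(\tau),\qquad w(t)=\ell_nU^nW_n(\tau),\qquad\tau=\mu_n(t-t_n).
$$
The field $v$ vanishes near each $t_n$, so it is smooth for $t>0$. The pieces of $w$ agree at the endpoints, because on $I_n$ the field $w$ runs from $w_n$ to $S_nw_n=w_{n-1}$. By (10), (13) and the identity $2^{5n/2}\ell_n=\mu_n$,
$$
\partial_tw+K_vw+m(|\nabla|)w=0\quad\text{on }(0,t_*],\qquad w(t_*)=w_0\ne0. \tag{17}
$$
The field $w$ is continuous on $(0,t_*]$ with values in every $H^k$. Equation (17) then shows that $w\in C^\infty((0,t_*];H^k)$ for every $k$.

## 5. Proof of Theorem 1

Following Golovkin, set
$$
u^\pm=v\pm w,\qquad f=\partial_tv+m(|\nabla|)v+\mathbb P(v\cdot\nabla v+w\cdot\nabla w).
$$
These fields are divergence-free and belong to $C^\infty((0,t_*];H^k)$ for every $k$. The terms linear in $w$ cancel by (17), so
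$$
\partial_tu^\pm+\mathbb P(u^\pm\cdot\nabla u^\pm)+m(|\nabla|)u^\pm=f\qquad(t>0).
$$
This is the equation in (1), with $p^\pm=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(u^\pm\otimes u^\pm)$. The two solutions are distinct because $w(t_*)\ne0$.

It remains to check the behaviour as $t\downarrow0$. On $I_n$ we have
$$
u^\pm=\ell_nU^n(V_\delta\pm W_n),\qquad f=\ell_n\mu_nU^nF_n,
$$
where
$$
F_n=\partial_\tau V_\delta+M_nV_\delta+\mathbb P(V_\delta\cdot\nabla V_\delta+W_n\cdot\nabla W_n).
$$
By (9) and (16), $\|F_n\|\le C$. Also $|\hat F_n(\xi)|\le C$ for $|\xi|\le1$, because $V_\delta$, $\partial_\tau V_\delta$ and the two products are bounded in $L^1$. Since $b<3$, (9) gives
$$
\int\frac{|\hat F_n|^2}{\mu_n^{-1}+M_n}\,d\xi\le C\int_{|\xi|\le1}|\xi|^{-b}\,d\xi+C\|F_n\|^2\le C .
$$
Therefore, for $t\in I_n$,
$$
\|u^\pm(t)\|\le C\ell_n,\qquad\|u^\pm(t)\|_{\mathcal V_m}^2+\|f(t)\|_{\mathcal V_m'}^2\le C\mu_n\ell_n^2,\qquad\|f(t)\|\le C\mu_n\ell_n .
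$$
Multiply the last two bounds by $|I_n|=(2+\delta)/\mu_n$ and sum over $n$:
$$
\int_0^{t_*}\Big(\|u^\pm\|_{\mathcal V_m}^2+\|f\|_{\mathcal V_m'}^2\Big)\,dt\le C\sum_n\ell_n^2,\qquad\int_0^{t_*}\|f\|\,dt\le C\sum_n\ell_n .
$$
The first sum is finite because $\mathcal I_2<\infty$. The second is finite when $\mathcal I_1<\infty$.

Since $\ell_n\to0$, we have $u^\pm(t)\to0$ strongly in $L^2$ as $t\downarrow0$. Thus $u^\pm\in C([0,t_*];L^2_\sigma)$ with $u^\pm(0)=0$. By smoothness, the weak formulation of the equation and the energy equality (2) hold on $[s,t]$ for every $s>0$. The bounds above allow us to let $s\downarrow0$ in both. This proves Theorem 1. $\blacksquare$
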